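\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gE}{\gamma_{\mathrm{E}}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}

\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remarks}[claim]{Remarks}
\newenvironment{proof}[1][Proof]{\noindent\textsl{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Stability and strong-coupling asymptotics for Schr\"odinger operators with a singular interaction supported by a network in $\R^3$}
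\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.} We study Schr\"odinger operators in $L^2(\R^3)$ with a singular interaction supported by a finite network of curves, which may have corners, branchings and cusps. We show that the energy need not be bounded from below. The matter is decided by the largest eigenvalue $\rho$ of a matrix built from the orders of contact of the edges: the system is stable at every coupling if $\rho<1$, at none if $\rho>1$, and for $\rho=1$ there is a critical coupling which we compute explicitly. For $0<\rho<1$ we find the strong-coupling asymptotics of each eigenvalue, which involves an anomalous power. For smooth edges meeting at nonzero angles we prove that the spectrum near the transverse threshold is asymptotically that of a quantum graph, and we determine its vertex conditions without any non-resonance hypothesis.}
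\end{quote}


\section{Introduction}

This paper deals with a quantum particle in $\R^3$ attracted by a finite network $\Gamma$ of infinitely thin wires. Its Hamiltonian is formally
\begin{equation} \label{formal}
-\Delta-\tilde\alpha\,\delta(x-\Gamma)\,.
\end{equation}
Since $\Gamma$ has codimension two, this expression has to be renormalized, as we recall in Sec.~\ref{s:ham}. The true coupling parameter is a number $\alpha\in\R$, strong coupling means $\alpha\to-\infty$, and the spectrum of a straight wire starts at
$$
\xi_\alpha=-\zeta^2\,,\qquad \zeta:=2\,\e^{-\gE-2\pi\alpha}\,,
$$
where $\gE$ is Euler's constant. Such ``leaky graphs'' are meant to improve on the usual quantum graphs in two respects: they allow tunnelling between the wires, and geometry takes the place of the free parameters in the vertex conditions \cite{Ex}.

Two questions are basic for this model. For which networks is the energy bounded from below? And does a strong coupling turn a leaky network into an ideal one, and if so, with which vertex conditions? Semiboundedness is known for smooth curves \cite{Te, EK02, BFKLR}, for curves with angle points \cite{Sh}, and for stars with straight arms \cite{EK20}. The second question was answered by Exner and Kondej for a smooth loop \cite{EK04} and later for a smooth arc \cite{EK16}. They proved that the eigenvalues are $\xi_\alpha+\mu_j+\OO(\e^{\pi\alpha})$, where $\mu_j$ are the eigenvalues of $-\frac{d^2}{ds^2}-\frac14\kappa^2$ and $\kappa$ is the curvature. Curves with corners are listed as an open problem in \cite{EK04}, and the limit for graphs in \cite{Ex}, where threshold resonances are suggested as the source of nontrivial vertex conditions. To our knowledge no expansion has been available in codimension two in the presence of a corner or a branching, and tangent edges have not been treated at all.

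Related models give some guidance. For a $\delta$ interaction in the plane a cusp does not affect semiboundedness, and its strong-coupling asymptotics was found in \cite{FP}. For thin Dirichlet tubes the vertex conditions are given by bounded threshold solutions \cite{MV, Gr}, and for Robin polygons with non-resonant angles they are of Dirichlet type \cite{KOP}. Our case is harder because the interaction is not a form perturbation of the Laplacian, and the tubular coordinates used in \cite{EK04, EK16} break down at a vertex. We work instead with a nonlocal operator of logarithmic order on $\Gamma$.

The paper is organized as follows. In Sec.~\ref{s:prelim} we define the Hamiltonian $H_{\alpha,\Gamma}$ and a number $\rho\ge0$ which measures how closely the edges touch at the vertices; it vanishes if all the angles are nonzero. Our assumptions cover every compact piecewise analytic curve, with arbitrary singularities. Writing $\lambda_j(\alpha)$ for the eigenvalues of $H_{\alpha,\Gamma}$, we can summarize the results in two groups.

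\emph{Stability and cusps:} We show in Sec.~\ref{s:stab} that the energy is bounded from below for all $\alpha$ if $\rho<1$, and for no $\alpha$ if $\rho>1$. If $\rho=1$, a collapse sets in at an explicit coupling $\alpha_c$. For two smooth wires which touch at a point, their curvature vectors there differing by a vector of length $\Delta$, it is
$$
\alpha_c=\frac12+\frac1{2\pi}\ln\frac{128}{\Delta}\,.
$$
For $0<\rho<1$ we prove that
$$
\lambda_j(\alpha)=-\big(\e^{-\nu_j}\zeta^2\big)^{1/(1-\rho)}(1+o(1))\quad\mathrm{as}\quad\alpha\to-\infty\,,
$$
where $\nu_j$ are the eigenvalues of an explicit operator on half-lines.

\emph{Quantum graph limit:} A network with $C^4$ edges turns out to be stable at all couplings exactly when no two edges are tangent. For every such network we prove in Sec.~\ref{s:graph} that, apart from a fixed number $N_0$ of lower eigenvalues generated by the vertices,
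$$
\lambda_{N_0+j}(\alpha)=\xi_\alpha+\mu_j+\OO(\e^{\pi\alpha})\,.
$$
Here $\mu_j$ are the eigenvalues of $-\frac{d^2}{ds^2}-\frac14\kappa^2$ on the graph, with vertex conditions which we determine, together with finitely many levels coming from threshold eigenfunctions if there are any. This contains the eigenvalue expansions of \cite{EK04, EK16} for a loop and an arc, with the same error term. For a corner the conditions are Dirichlet unless its angle belongs to a sequence tending to zero. The last section lists some questions which remain open.


\section{Hamiltonians with network-supported \\ perturbations} \label{s:prelim}

\subsection{The network geometry}

Throughout the paper we suppose that
\begin{description}
\item{(a$\Gamma1$)} $\Gamma$ is a finite union of edges $\Gamma_e$, each the image of an injective map $\gamma_e:[0,L_e]\to\R^3$ of class $C^{1,\delta}$, $\delta\in(0,1]$, parametrized by arc length. Two edges have at most one common point, and this is an endpoint of both.
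\end{description}
The endpoints are called vertices. Additional vertices may be inserted, so that a smooth loop, for instance, is a network with three edges. When working near a vertex $v$ we number its edges by $i=1,\dots,d_v$, parametrize them from $v$, put $e_i:=\gamma_i'(0)$, and denote by $\theta_{ij}\in[0,\pi]$ the angle between $e_i$ and $e_j$. Two edges are called \emph{tangent} if $\theta_{ij}=0$; the two halves of a smooth curve passing through $v$ are thus not tangent. The edges at $v$ split into \emph{classes} with a common direction. We assume that
\begin{description}
\item{(a$\Gamma2$)} for tangent edges $i\ne j$ there are $c_{ij}>0$ and $p_{ij}>1$ such that
$$ d_{ij}(s):=\mathrm{dist}(\gamma_i(s),\Gamma_j)=c_{ij}\,s^{p_{ij}}(1+o(1))\quad\mathrm{as}\quad s\to0\,. $$
\end{description}
These numbers are automatically symmetric in $i,j$. By Puiseux expansion, both assumptions hold for every compact semianalytic set of pure dimension one.

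We associate with $v$ two symmetric $d_v\times d_v$ matrices $P=P_v$ and $Q=Q_v$,
\begin{equation} \label{PQ}
(P_{ij},\,Q_{ij}):=\left\{\begin{array}{ll}
(0,\ \ln8) & \mathrm{if}\ i=j\,,\\
(p_{ij}-1,\ \ln(8/c_{ij})) & \mathrm{if}\ i\ne j,\ \theta_{ij}=0\,,\\
(0,\ \mathbf{K}(\cos\frac12\theta_{ij})) & \mathrm{if}\ \theta_{ij}>0\,,
\end{array}\right.
\end{equation}
where $\mathbf{K}(z)=\int_0^{\pi/2}(1-z^2\sin^2\phi)^{-1/2}d\phi$ is the complete elliptic integral. The matrix $P$ has one irreducible block for each class $\beta$. Let $\rho_\beta$ be the largest eigenvalue of this block and $\pi^\beta=(\pi_i)_{i\in\beta}$ its positive normalized eigenvector. We put
$$
\rho_v:=\max_{\beta\ \mathrm{at}\ v}\rho_\beta\,,\qquad \rho:=\max_v\rho_v\,.
$$
If $\rho=1$, we define further, using only the vertices with $\rho_v=1$,
\begin{equation} \label{alphac}
\alpha_v:=\frac1{2\pi}\max\{(x,Q_vx):\:P_vx=x,\ |x|=1\}\,,\qquad \alpha_c:=\max_v\alpha_v\,.
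\end{equation}

\subsection{Singularly perturbed Schr\"odinger operators} \label{s:ham}

Put $g_k(r):=\e^{-kr}/r$ and $g:=g_1$. Let $\D$ be the set of Lipschitz functions on $\Gamma$ which vanish near the vertices. For $q\in\D$ and $k\ge0$ we define
\begin{equation} \label{Tk}
(T_kq)(x):=-\lim_{\varepsilon\to0}\Big(\int_{\Gamma\setminus I_\varepsilon(x)}g_k(|x-y|)\,q(y)\,dy+2(\ln\varepsilon+\gE)\,q(x)\Big)\,,
\end{equation}
where $I_\varepsilon(x)$ is the arc of length $2\varepsilon$ centred at $x$. This is a symmetric operator in $L^2(\Gamma)$, and we write $t_k[q]:=(q,T_kq)$. On a straight line it is the Fourier multiplier $\ln(p^2+k^2)$.

For $k>0$ let $G_kq:=\frac1{4\pi}\int_\Gamma g_k(|\cdot-y|)q(y)\,dy$. At a distance $r$ from a smooth edge the function $f=\phi+G_kq$, with $\phi$ regular, behaves as $-\Xi\ln r+\Omega$, where $\Xi=q/2\pi$. The boundary condition $2\pi\alpha\,\Xi=\Omega$ of the two-dimensional point interaction \cite{AGHH}, which gives a meaning to (\ref{formal}) in \cite{EK02, EK04}, reads $(T_k-\ln\zeta^2)q=4\pi\phi|_\Gamma$. The corresponding energy form is, cf.~\cite{Te},
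\begin{equation} \label{form}
h_\alpha[f]+k^2\|f\|^2=\|\nabla\phi\|^2+k^2\|\phi\|^2+\frac1{4\pi}\big(t_k[q]-\ln\zeta^2\,\|q\|^2\big)\,,
\end{equation}
where $\phi\in H^1(\R^3)$ and $q\in\D$. By the resolvent identity it does not depend on $k$. The decomposition of $f$ is unique, even for $q\in L^2(\Gamma)$, because $\Gamma$ has zero capacity.

We call the interaction \emph{stable} if $h_\alpha$ is bounded from below. By (\ref{form}) this happens if and only if $t_k\ge\ln\zeta^2$ for some $k$. Whenever we prove stability, we will show that $t_k-\ln\zeta^2$ has a positive lower bound for large $k$. In that case let $T_k$ denote also the Friedrichs extension. Replacing $\D$ in (\ref{form}) by its form domain we get a closed form, and $H_{\alpha,\Gamma}$ is the associated self-adjoint operator. Its resolvent is given by Krein's formula,
$$
(H_{\alpha,\Gamma}+k^2)^{-1}=(-\Delta+k^2)^{-1}+4\pi\,G_k(T_k-\ln\zeta^2)^{-1}G_k^*\,,
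$$
as it is for a smooth curve \cite{EK02}. Since $G_k$ is Hilbert--Schmidt, the essential spectrum is $[0,\infty)$. The right-hand side of (\ref{form}) is an orthogonal sum whose first part is positive, hence for all $k>0$
\begin{equation} \label{BS}
\lambda_j(\alpha)<-k^2\quad\Longleftrightarrow\quad\tau_j(T_k)<\ln\zeta^2\,,
\end{equation}
where $\tau_j(\cdot)$ is the $j$-th minimax value.

We will often use the operator $L:=\ln(1-\frac{d^2}{ds^2})$ on the line. Since $\int_\R g(|u|)(1-\cos pu)\,du=\ln(1+p^2)$, its form is $D:=D_\R$, where
$$
D_J[w]:=\frac12\iint_{J\times J}g(|s-t|)\,|w(s)-w(t)|^2\,ds\,dt\,.
$$
Functions given on a half-line or an interval are extended by zero unless stated otherwise. The letters $c,C$ denote positive constants, and $n_-(\cdot)$ is the maximal dimension of a subspace on which a form is negative definite.


\section{Stability and asymptotics for networks with cusps} \label{s:stab}

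If $0<\rho<1$, call a class $\beta$ \emph{leading} if $\rho_\beta=\rho$. Let $e_\beta$ be its direction and $m_\beta:=\sum_{i\in\beta}\pi_i$. The comparison operator acts in a sum of copies of $L^2(\R_+)$, one for each leading class, as
\begin{align}
(Af)_\beta(\sigma):={}&m_\beta^2\,(Lf_\beta)(\sigma)+2\sum_{i,j\in\beta,\ i\ne j}\pi_i\pi_j\ln\big({\textstyle\frac12}\e^{\gE}c_{ij}\sigma^{p_{ij}}\big)\,f_\beta(\sigma)\nonumber\\
&-\sum_{\beta'\ne\beta}m_\beta m_{\beta'}\int_0^\infty g(|\sigma e_\beta-\tau e_{\beta'}|)\,f_{\beta'}(\tau)\,d\tau\,, \label{A}
\end{align}
the last sum running over the leading classes at the same vertex. We take its Friedrichs extension from Lipschitz functions with compact support in $(0,\infty)$. We will see that it has a discrete spectrum, $\nu_1\le\nu_2\le\cdots$.

\begin{theorem} \label{t:stab}
Assume \textup{(a$\Gamma1$)} and \textup{(a$\Gamma2$)}.\\
(a) If $\rho<1$, the interaction is stable for every $\alpha$. If moreover $\rho>0$, then for each $j$
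$$
\lambda_j(\alpha)=-\big(\e^{-\nu_j}\zeta^2\big)^{1/(1-\rho)}(1+o(1))\quad as\quad\alpha\to-\infty\,.
$$
(b) If $\rho=1$, it is stable for $\alpha>\alpha_c$ and unstable for $\alpha<\alpha_c$.\\
(c) If $\rho>1$, it is unstable for every $\alpha$.
\end{theorem}

\begin{remarks} \label{r:ex}
{\rm (a) For the cusp $y^2=x^3$ we have $\rho=\frac12$ and $A=2L+3\ln\sigma+2\gE$, so the eigenvalues are of order $\xi_\alpha^2$. A class of $m$ edges with pairwise contact of order $p$ has $\rho_\beta=(m-1)(p-1)$, hence the critical order is $m/(m-1)$.\\[.25em]
(b) For two tangent $C^2$ edges with $\Delta:=|\gamma_1''(0)-\gamma_2''(0)|>0$ we have $p_{12}=2$ and $c_{12}=\frac12\Delta$. Such a cusp alone has $\alpha_v=\frac1{2\pi}\ln\frac{128}\Delta$. Two touching curves form two of these cusps at the angle $\pi$, which adds $\frac12$.\\[.25em]
(c) The proof of instability uses only the edges on which a trial function lives, and only upper bounds for $d_{ij}$. If $\Delta=0$, then $d_{12}(s)\le cs^2$ near zero for every $c>0$, so the interaction is unstable for all $\alpha$, whether or not (a$\Gamma2$) holds. The same is true for three mutually tangent $C^2$ edges. In particular, a network with $C^2$ edges is stable at all couplings if and only if no two edges are tangent.}
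\end{remarks}

We prepare the proof in the next two subsections.

\subsection{Ground state representation}

The following identity is of the type used for fractional Hardy inequalities in \cite{FS}. The weight $s^{-1/2}$ with which we apply it is the one behind Beckner's logarithmic uncertainty principle \cite{Be}.

\begin{lemma} \label{l:gsr}
Let $\eta\in\D$, and let $w\ge0$ be integrable on $\Gamma$ and Lipschitz near the support of $\eta$. With $T_kw$ defined there by (\ref{Tk}), we have
\begin{equation} \label{gsr}
t_k[w\eta]=\frac12\iint g_k(|x-y|)\,w(x)w(y)\,|\eta(x)-\eta(y)|^2\,dx\,dy+\int w\,(T_kw)\,|\eta|^2dx\,.
\end{equation}
\end{lemma}
\begin{proof}
For a fixed $\varepsilon$ in (\ref{Tk}) this is an algebraic identity for a symmetric kernel. Now let $\varepsilon\to0$.
\end{proof}

In particular, if $w$ is positive and locally Lipschitz away from the vertices, then $T_kw\ge Ew$ implies $t_k\ge E$. Note also that $T_kw\ge T_0w$ holds pointwise.

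\subsection{Behaviour of the weight near a vertex}

We use weights which are bounded away from the vertices, and near a vertex $v$ have the form
\begin{equation} \label{weight}
w(\gamma_i(s))=x_i(s)\,s^{-1/2}\,,\qquad 0<s<a\,,
\end{equation}
with a small $a<1$ and bounded $x_i\ge0$ such that $sx_i'(s)\to0$ as $s\to0$. We put
$$
\M(s):=2\ln(1/s)\,(I-P)+4\pi\alpha I-2Q\,.
$$

\begin{lemma} \label{l:vertex}
For any fixed $k\ge0$ we have, as $s\to0$,
$$
s^{1/2}\big((T_k-\ln\zeta^2)w\big)(\gamma_i(s))=(\M(s)x(s))_i+o(1)\,.
$$
\end{lemma}
\begin{proof}
Since $0\le T_kw-T_0w\le k\int w$, we may take $k=0$. The part of $\Gamma$ not covered by (\ref{weight}) contributes $\OO(s^{1/2})$. It remains to evaluate
$$
I_{ij}:=\int_0^a\frac{x_j(t)\,(s/t)^{1/2}}{|\gamma_i(s)-\gamma_j(t)|}\,dt\,,
$$
with $|t-s|<\varepsilon$ removed if $i=j$. Substitute $t=s\e^y$. For a fixed $y\ne0$ the new integrand is $x_j(s)(2\cosh y-2\cos\theta_{ij})^{-1/2}+o(1)$. It is bounded by $C\e^{-|y|/2}$, for all $y$ if $\theta_{ij}>0$, and outside any fixed interval $|y|<y_0$ if $\theta_{ij}=0$. In the first case we get
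$$
I_{ij}=x_j(s)\int_\R\frac{dy}{\sqrt{2\cosh y-2\cos\theta_{ij}}}+o(1)=2Q_{ij}\,x_j(s)+o(1)\,,
$$
as the substitution $\sin\phi=1/\cosh\frac y2$ shows. In the second case the region $|y|>y_0$ contributes $2x_j(s)\ln\coth\frac{y_0}4+o(1)=2x_j(s)\ln\frac4{y_0}+\OO(y_0)+o(1)$.

Consider $|y|<y_0$ for a tangent pair. Let $\gamma_j(t_*)$ be a point of $\Gamma_j$ nearest to $\gamma_i(s)$, so that $t_*=s+\OO(s^{1+\delta})$, and write $d=d_{ij}(s)$, $u=t-t_*$. The segment joining these two points is orthogonal to $\gamma_j'(t_*)$, hence
\begin{equation} \label{dist}
|\gamma_i(s)-\gamma_j(t)|^2=(d^2+u^2)(1+\OO(|u|^\delta))\,.
\end{equation}
The numerator in $I_{ij}$ equals $x_j(s)+\OO(s^\delta+|u|/s)$. As $d=o(s)$ and $s^\delta\ln d\to0$, the region contributes $2x_j(s)\ln(2y_0s/d)+\OO(y_0)+o(1)$. Since $y_0$ is arbitrary,
$$
I_{ij}=2x_j(s)\ln\frac{8s}{d_{ij}(s)}+o(1)=2\big(P_{ij}\ln(1/s)+Q_{ij}\big)x_j(s)+o(1)\,.
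$$
For $i=j$ formula (\ref{dist}) holds with $d=0$ and $t_*=s$, and the same computation gives $\lim_{\varepsilon\to0}(I_{ii}+2x_i(s)\ln\varepsilon)=2x_i(s)\ln4s+o(1)$. It remains to insert all this into (\ref{Tk}) and to use $\ln\zeta^2=2\ln2-2\gE-4\pi\alpha$.
\end{proof}

\begin{lemma} \label{l:largek}
Let $k\ge1$, and let $w$ be positive and locally Lipschitz away from the vertices. Outside any fixed neighbourhood of the vertices we have $T_kw\ge(2\ln k-C)w$. If the $x_i$ are constant and $s<a/2$, then
$$
s^{1/2}(T_kw)(\gamma_i(s))\ge2x_i\ln k-2\sum_{j\ne i,\ \theta_{ij}=0}x_j\ln_+\frac1{k\,d_{ij}(s)}-C\,.
$$
The constants do not depend on $k$ or $s$.
\end{lemma}
\begin{proof}
We prove the second claim; the first one follows in the same way with only the edge $i$ to consider. By the previous proof, the edges with $\theta_{ij}>0$ and the regions $|t-s|>s/2$ contribute $\OO(1)$. In the remaining regions we use (\ref{dist}) and replace $(s/t)^{1/2}$ by $1$, which costs $\OO(1)$ again. The edge $i$ then gives at most
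$$\int_{|u|>\varepsilon}\e^{-ck|u|}\,|u|^{-1}du=-2\ln(k\varepsilon)+\OO(1)$$
as $\varepsilon\to0$. A tangent edge gives at most
$$\int_\R g_{ck}\big(\sqrt{d^2+u^2}\big)\,du=2K_0(ckd)\le2\ln_+\frac1{kd}+C\,,$$
where $K_0$ is the Macdonald function.
\end{proof}

\subsection{Proof of Theorem~\ref{t:stab}(b) and (c)}

Suppose that $\rho_v=1$. The kernel of $I-P$ is spanned by the vectors $\pi^\beta$ of the classes with $\rho_\beta=1$, which we call critical. In this basis the compression of $Q$ has positive off-diagonal entries. By the Perron--Frobenius theorem the maximum in (\ref{alphac}) is therefore attained at a vector $x^0$ which is positive on the critical classes and zero on the others.

\medskip\noindent\emph{Instability.} Let either $\rho_v>1$ and $x=\pi^\beta$ with $\rho_\beta=\rho_v$, or $\rho_v=1$, $\alpha<\alpha_v$ and $x=x^0$. Fix $k$, and take the weight (\ref{weight}) at $v$, extended by zero. Let $r$ be the distance from $v$, put $y=\ln(1/r)$, and choose
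$$\eta=\eta_0\big((y-y_2)/y_1\big)\,,\qquad 0\ne\eta_0\in C_0^\infty(0,1)\,.$$
Near $v$ the distance $r$ is a parameter on each edge with $dr/ds\to1$, and two points are at least $|r-r'|$ apart. Hence the first term in (\ref{gsr}) does not exceed
$$
C\iint\frac{|\eta(y)-\eta(y')|^2}{\sinh\frac12|y-y'|}\,dy\,dy'\le C\int|\eta'(y)|^2dy\le Cy_1^{-2}\|w\eta\|^2\,.
$$
Subtract $\ln\zeta^2\|w\eta\|^2$ from the second term and divide by $\|w\eta\|^2$. By Lemma~\ref{l:vertex} the result tends, as $y_2\to\infty$, to $-\infty$ in the first case and to $4\pi(\alpha-\alpha_v)<0$ in the second. Choosing first $y_1$ and then $y_2$ large we get $t_k[w\eta]<\ln\zeta^2\|w\eta\|^2$. As $k$ was arbitrary, the interaction is unstable.

\medskip\noindent\emph{Stability.} Let $\rho=1$ and $\alpha>\alpha_c$. At a vertex with $\rho_v=1$, the restriction of $(Q-2\pi\alpha_v)x^0$ to the critical classes is orthogonal to $\ker(I-P)$. It thus equals $(I-P)x^1$ for some $x^1$ supported by these classes. If $\rho_v<1$, put $x^0=x^1=0$. Let $x^2$ be the sum of $\pi^\beta$ over the non-critical classes, and take
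$$
x(s):=x^0+\frac{x^1}{\ln(1/s)}+\epsilon\,x^2\,,\qquad\epsilon>0\,,
$$
which is positive for small $s$. On the critical classes we have
$$\M(s)x(s)=4\pi(\alpha-\alpha_v)x^0+\OO(\epsilon)+o(1)\,,$$
while on a non-critical one $\M(s)x(s)=2\epsilon(1-\rho_\beta)\ln(1/s)\,\pi^\beta+\OO(1)$. Fix a small $\epsilon$ and extend $w$ to a positive, locally Lipschitz weight. By Lemma~\ref{l:vertex} we have $T_kw\ge T_0w\ge(\ln\zeta^2+c)w$ in a neighbourhood of the vertices which does not depend on $k$. By Lemma~\ref{l:largek} the inequality $T_kw\ge(\ln\zeta^2+c)w$ holds also outside it if $k$ is large. Hence $t_k\ge\ln\zeta^2+c$.

\subsection{Proof of Theorem~\ref{t:stab}(a)}

Take a positive weight with $x_i=\pi_i$ in every class, and put
$$V_k:=\frac{T_kw}w-2(1-\rho)\ln k\,,\qquad \sigma:=ks\,.$$

\emph{1.~step: lower bound.} Let $i\in\beta$. For $\sigma\le1$, Lemma~\ref{l:vertex} gives $T_kw\ge T_0w\ge(2(1-\rho_\beta)\ln(1/s)-C)w$. For $1\le\sigma\le ka/2$ we have $\ln_+(1/kd_{ij})\le P_{ij}\ln(k/\sigma)+C$, so Lemma~\ref{l:largek} gives $T_kw\ge(2\ln k-2\rho_\beta\ln(k/\sigma)-C)w$. In both cases
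\begin{equation} \label{Vk}
V_k(\gamma_i(\sigma/k))\ge(\rho-\rho_\beta)\ln k+\min\{\rho,2-2\rho\}\,|\ln\sigma|-C\,.
\end{equation}
On the rest of $\Gamma$ we have $V_k\ge2\rho\ln k-C$. Thus $t_k\ge2(1-\rho)\ln k-C$, which proves stability. From now on $\rho>0$.

\emph{2.~step: the limit form.} Put
$$J_{ij}(\sigma):=\int_0^\infty\frac{1-\e^{-|\sigma e_i-\tau e_j|}}{|\sigma e_i-\tau e_j|}\,\Big(\frac\sigma\tau\Big)^{1/2}d\tau\,.$$
We apply Lemma~\ref{l:vertex} to $T_0w$ and dominated convergence to $T_kw-T_0w$. On a leading class this shows that $V_k(\gamma_i(\sigma/k))$ converges, locally uniformly in $\sigma>0$, to the function $V_i$ given by
\begin{equation} \label{Vi}
x_iV_i(\sigma)=2\big(\ln2-\gE-(1-\rho)\ln\sigma\big)x_i+\sum_j\big(J_{ij}(\sigma)-2Q_{ij}\big)x_j\,.
\end{equation}
We regard $\eta$ in (\ref{gsr}) as a function of $\sigma$ near each vertex. The formal limit of $t_k[w\eta]-2(1-\rho)\ln k\,\|w\eta\|^2$ is then the sum over the vertices of
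\begin{align*}
\fa[\eta]:={}&\frac12\sum_{i,j}x_ix_j\iint g(|\sigma e_i-\tau e_j|)\,|\eta_i(\sigma)-\eta_j(\tau)|^2\,\frac{d\sigma\,d\tau}{\sqrt{\sigma\tau}}\\
&+\sum_ix_i^2\int V_i\,|\eta_i|^2\,\frac{d\sigma}\sigma\,.
\end{align*}
Here $\eta_i=\eta_\beta$ for all $i$ in a leading class $\beta$, and $\eta_i=0$ otherwise. The squared norm is $\sum_\beta\int|\eta_\beta|^2d\sigma/\sigma$.

This is the form of $A$ on $f_\beta=\sigma^{-1/2}\eta_\beta$. To see it, apply the identity (\ref{gsr}) to $A$ with the weight $\sigma^{-1/2}$. The double integrals over leading classes agree. Those involving another class cancel against the corresponding terms of (\ref{Vi}), because
$$\int_0^\infty g(|\sigma e_i-\tau e_j|)\,(\sigma/\tau)^{1/2}\,d\tau=2Q_{ij}-J_{ij}(\sigma)\qquad\mathrm{if}\quad\theta_{ij}>0\,.$$
The potentials agree by the same formula together with
$$
\sigma^{1/2}L\sigma^{-1/2}=J_{ii}(\sigma)-2\ln4\sigma-2\gE\,,\qquad\sum_{i,j\in\beta,\ i\ne j}\pi_i\pi_jp_{ij}=\rho+m_\beta^2-1\,.
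$$

Compactly supported Lipschitz functions are dense in $\{\eta:\fa[\eta]<\infty\}$, as one sees using cut-offs which vary slowly in $\ln\sigma$, followed by mollification. By (\ref{Vk}) we have $V_i\ge c|\ln\sigma|-C$. Moreover, an $L^2$-bounded set on which $\iint|\eta(\sigma)-\eta(\tau)|^2|\sigma-\tau|^{-1}$ is bounded is locally precompact in $L^2$. Hence $A$ has a discrete spectrum.

\emph{3.~step: convergence.} Let $\eta_\beta$ be compactly supported Lipschitz functions, and take $\eta=\eta_\beta(kr)$ on the edges of the class $\beta$, where $r$ is the distance from the vertex. Since two points are at least $|r-r'|$ apart, dominated convergence applies in (\ref{gsr}), and the form converges to $\fa[\eta]$. The norms converge too.

Conversely, let $w\eta^{(k)}$ be normalized, with $t_k[w\eta^{(k)}]-2(1-\rho)\ln k$ bounded above along a sequence $k\to\infty$. By the first step their mass is concentrated, up to an arbitrarily small part, on the leading classes and on a compact interval of $\sigma\in(0,\infty)$. The terms with $i=j$ in the double integral give local compactness. Thus a subsequence converges in norm, and almost everywhere, to some $(\eta_i)$. By Fatou's lemma the lower limit of the forms is at least the expression $\fa$ evaluated on $(\eta_i)$. For $i,j$ in the same class, finiteness of this expression implies that $\iint|\eta_i(\sigma)-\eta_j(\sigma)|^2|\sigma-\tau|^{-1}d\sigma\,d\tau$ is locally finite, so $\eta_i=\eta_j$.

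These two facts and the minimax principle give
$$\tau_j(T_k)=2(1-\rho)\ln k+\nu_j+o(1)\quad\mathrm{as}\quad k\to\infty\,,$$
and the claim follows from (\ref{BS}).\ \rule{0.5em}{0.5em}


\section{Strong coupling asymptotics for networks without cusps} \label{s:graph}

In this section we suppose that
\begin{description}
\item{(a$\Gamma3$)} the maps $\gamma_e$ are of class $C^4$ on $[0,L_e]$, and no two edges are tangent.
\end{description}
The curvature is denoted by $\kappa$. For two edges at a vertex we have $|\gamma_i(s)-\gamma_j(t)|\ge c(s+t)$, and Taylor's formula in $1/R$ gives
\begin{equation} \label{cross}
g\big(R\,|\gamma_i(s/R)-\gamma_j(t/R)|\big)=b_0+R^{-1}b_1+R^{-2}b_2+\OO\big(R^{-3}\e^{-c(s+t)}\big)\,.
\end{equation}
With $d=|se_i-te_j|$, the first two kernels are
$$
b_0=g(d)\,,\qquad b_1=-\frac{st\,g'(d)}{2d}\,\big(s\,\gamma_i''(0)\cdot e_j+t\,\gamma_j''(0)\cdot e_i\big)\,.
$$
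The functions $(s+t)b_0$, $b_1$ and $b_2$ are $\OO(\e^{-c(s+t)})$. On a single edge a chord of an arc of length $u$ has length $u-\kappa^2u^3/24+\OO(u^4)$, hence
\begin{equation} \label{same}
g\big(R\,|\gamma_e(s/R)-\gamma_e(t/R)|\big)-g(|s-t|)=\frac{\kappa(s/R)^2}{R^2}\,\vartheta(s-t)+\OO\big(R^{-3}\e^{-c|s-t|}\big)\,,
\end{equation}
where $\vartheta(u):=\frac1{24}|u|(1+|u|)\e^{-|u|}$ has the integral $\frac14$.

Let $B_0,B_1,B_2$ be the matrix integral operators on functions $f=(f_i)_{i=1}^{d_v}$ on $\R_+$ whose off-diagonal kernels are $b_0,b_1,b_2$. The diagonal kernels are zero for $B_0$ and $B_1$, and $\kappa_i(0)^2\vartheta(s-t)$ for $B_2$. The \emph{star operator}
$$
T_v:=L-B_0\quad\mathrm{in}\quad L^2(\R_+)^{d_v}\,,\qquad t_v[f]=D[f]-(f,B_0f)\,,
$$
is the operator (\ref{Tk}) with $k=1$ for the star of half-lines with the directions $e_i$. Here $D[f]:=\sum_iD[f_i]$. We consider $t_v$ also on the larger Hilbert space $\E_v$ of functions with $D[f]<\infty$, which contains the constants. We show below that $T_v$ has finitely many negative eigenvalues, and that the space of \emph{threshold solutions},
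$$
\NN_v:=\{\psi\in\E_v:\:T_v\psi=0\}\,,
$$
has a finite dimension. Each $\psi\in\NN_v$ tends exponentially fast to a limit $b\psi\in\C^{d_v}$. Curvature enters through the Hermitian form
$$
M_v[\psi,\psi']:=-(\psi,B_1\psi')\quad\mathrm{on}\quad\NN_v\,.
$$

Let $Z_v:=\ker b\subset\NN_v$ be the space of square integrable threshold solutions. For a first reading one may suppose that $Z_v=\{0\}$. In general we put
\begin{gather*}
\NN_v':=\{\psi\in\NN_v:\:M_v[\psi,Z_v]=0\}\,,\qquad Z_v^0:=\{\varphi\in Z_v:\:M_v[\varphi,\NN_v]=0\}\,,\\
m_v:=n_-(M_v|_{Z_v})+\dim(Z_v\cap\NN_v')-\dim Z_v^0\,.
\end{gather*}
For $\varphi\in Z_v^0$ the equation $T_v\varphi_1=B_1\varphi$ has a solution $\varphi_1\in\E_v$ by the Fredholm alternative. We choose it linearly in $\varphi$. The form
$$
\Lambda_v[\varphi]:=-(\varphi,B_2\varphi)-(\varphi,B_1\varphi_1)
$$
does not depend on this choice, and defines a Hermitian matrix on $Z_v^0$ with the $L^2$ scalar product. We drop the index $v$ for the direct sums over all vertices.

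The comparison operator $S$ in $L^2(\Gamma)$ is associated with the form
\begin{equation} \label{S}
\sum_e\int_0^{L_e}\Big(|U_e'|^2-\frac{\kappa^2}4|U_e|^2\Big)ds+\sum_vM_v[\psi_v]\,.
\end{equation}
Its domain consists of $U\in\bigoplus_eH^1(0,L_e)$ whose vector of boundary values at each vertex is $U(v)=b\psi_v$ for some $\psi_v\in\NN_v'$. The value $M_v[\psi_v]$ depends on $U(v)$ only. Thus $S$ is the quantum graph Hamiltonian $-\frac{d^2}{ds^2}-\frac14\kappa^2$ with the vertex conditions
$$
U(v)\in b\NN_v'\,,\qquad\Pi_vU'(v)=\hat M_vU(v)\,,
$$
where $\Pi_v$ is the orthogonal projection onto $b\NN_v'$ and $\hat M_v$ is the matrix induced there by $M_v$.

\begin{theorem} \label{t:graph}
Assume \textup{(a$\Gamma1$)} and \textup{(a$\Gamma3$)}. Let $\tau_1^*\le\dots\le\tau_n^*$ be the negative eigenvalues of $\bigoplus_vT_v$, let $m:=\sum_vm_v$, and let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $S\oplus\Lambda$. As $\alpha\to-\infty$, we have:\\[.25em]
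(a) $\lambda_j(\alpha)=\xi_\alpha\,\e^{-\tau_j^*}+\OO(\zeta)$ for $1\le j\le n$;\\[.25em]
(b) $\lambda_{n+j}(\alpha)-\xi_\alpha$ is $\OO(\zeta)$ and tends to $-\infty$ for $1\le j\le m$;\\[.25em]
(c) for every fixed $j\ge1$,
$$
\lambda_{n+m+j}(\alpha)=\xi_\alpha+\mu_j+\OO(\e^{\pi\alpha})\,.
$$
\end{theorem}

\begin{remarks}
{\rm (a) At a free end $t_v=D$ is positive definite, so $\NN_v=\{0\}$ and the condition is Dirichlet. For two edges at the angle $\pi$ the form $t_v$ is the form $D$ on the whole line. Then $\NN_v$ consists of constants and $b_1=0$, so $U$ and $U'$ pass through the vertex continuously. These two cases give the expansions of \cite{EK04, EK16}.\\[.25em]
(b) If the edges are straight near $v$, then $M_v=0$ and the vertex condition is scale invariant, as for thin tubes \cite{MV, Gr}. In general a resonant vertex feels the curvature of its edges through the coupling term $\hat M_v$, which is of order one.\\[.25em]
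(c) If $Z=\{0\}$, then $m=0$ and $\Lambda$ is absent. The two kinds of eigenvalues counted by $m$ resemble the two escape rates found in \cite{BBKR} for metric graphs with a shrinking core.}
\end{remarks}

\subsection{Threshold analysis of the stars}

We start with two elementary properties of the form $D$. Put
$$\omega(s):=\int_{|s|}^\infty(t-|s|)\,g(t)\,dt\,,$$
so that $0\le\omega(s)\le g(|s|)$ and $\int\omega=1$.

\begin{lemma} \label{l:D}
(a) Let $D[w]<\infty$ and $u:=\omega*w$. Then $\|w-u\|^2\le2D[w]$, and for any interval $J$,
\begin{equation} \label{flux}
\int_J|u'|^2ds\le\iint_{t<t',\ (t,t')\cap J\ne\emptyset}g(t'-t)\,|w(t')-w(t)|^2\,dt\,dt'\le D[w]\,.
\end{equation}
In the opposite direction, $D[w]\le\|w'\|^2$ whenever $w'\in L^2$.\\
(b) If $f$ vanishes on the negative half-line and $r\ge1$, then
\begin{equation} \label{growth}
\int_{r-1}^r|f|^2ds\le Cr\,D_{(-\infty,r)}[f]\,.
\end{equation}
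\end{lemma}
\begin{proof}
The first bound is Jensen's inequality. Differentiating $\omega$ we find
$$u'(s)=\iint_{t<s<t'}g(t'-t)\,(w(t')-w(t))\,dt\,dt'\,.$$
Since $\iint_{t<s<t'}(t'-t)g(t'-t)\,dt\,dt'=1$, the Schwarz inequality yields
$$
|u'(s)|^2\le\iint_{t<s<t'}\frac{g(t'-t)}{t'-t}\,|w(t')-w(t)|^2\,dt\,dt'\,,
$$
and we integrate over $s\in J$. The opposite bound is $\ln(1+p^2)\le p^2$. For (b), compare the values of $f$ on consecutive unit intervals, using $g\ge c$ on $(0,2)$, and add the differences.
\end{proof}

Fix $a_0\in(0,\frac12)$ so small that all the exponential bounds in (\ref{cross}), (\ref{same}) and between them hold with $c=2a_0$, and put $|f|_*:=\|\e^{-a_0s}f\|$. Hilbert's inequality gives $\|\e^{a_0s}B_0f\|\le C|f|_*$, and the same is true for $B_1$. The symbol of $L$ tends to infinity, so (\ref{growth}) shows that bounded sets of $\E_v$ are precompact in the norm $|\cdot|_*$. Hence $t_v$ is a compact perturbation of the squared norm $D$ of $\E_v$. In particular, $n_v:=n_-(t_v)$ and $\dim\NN_v$ are finite, and the Fredholm alternative holds.

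Let $\chi$ be smooth with $\chi=1$ on $(-\infty,x_0]$ and $\chi=0$ on $[2x_0,\infty)$, where $4x_0<\min_eL_e$, and put $\chi_R(s):=\chi(s/R)$. For $f\in\E_v$ and $u=\omega*f$, Hardy's inequality gives $\|((1-\chi_R)u)'\|\to0$, and dominated convergence gives $D[(1-\chi_R)(f-u)]\to0$. Thus $\chi_Rf\to f$ in $\E_v$. Shifting and mollifying, we see that $C_0^\infty(0,\infty)^{d_v}$ is dense in $\E_v$. Consequently $T_v$ has exactly $n_v$ negative eigenvalues and no other negative spectrum.

\begin{lemma} \label{l:decay}
Let $f\in\E_v$ satisfy $T_vf=F$ on $(0,\infty)$, where $\e^{a_0s}F\in L^2$. Then there is $bf\in\C^{d_v}$ such that $\e^{a_0s}(f-bf)\in L^2(\R_+)$.
\end{lemma}
\begin{proof}
We have $Lf_i=F_i+(B_0f)_i$ for $s>0$, and $Lf_i=-\int_0^\infty g(t-s)f_i(t)\,dt$ for $s<0$. There is no term supported at the origin, since $Lf_i\in H^{-1/4}_{\mathrm{loc}}$. Hence $Lf_i=\tilde F$ with $\e^{a_0|s|}\tilde F\in L^2(\R)$, again by Hilbert's inequality. The function $1/\ln(1+p^2)-1/p^2$ is bounded and analytic for $|\mathrm{Im}\,p|\le\frac12$, and the tempered solutions of $Lw=0$ are affine. Therefore $f_i$ differs from a second primitive of $-\tilde F$ by an element of $\e^{-a_0|s|}L^2$. On $\R_+$ this primitive is affine up to an element of $\e^{-a_0s}L^2$, and its slope vanishes because $D[f]<\infty$.
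\end{proof}

\begin{lemma} \label{l:coerc}
There are $c\in(0,1)$, $r_0>0$, and $n_v+\dim\NN_v$ linear functionals given by integration against functions from $C_0^\infty(0,r_0)^{d_v}$, with the following properties. The form $t_v$ is positive definite on their common kernel, and if $r\ge r_0$ and $f\in L^2(0,r)^{d_v}$ is annihilated by them, then
\begin{equation} \label{coerc}
(f,B_0f)\le(1-c)\sum_iD_{(-\infty,r)}[f_i]\,.
\end{equation}
\end{lemma}
\begin{proof}
The form $t_v$ is coercive on a closed subspace of $\E_v$ of the stated codimension. Coercivity survives a small change of the defining functionals, and those given by test functions are dense in the dual of $\E_v$. This fixes the functionals. If (\ref{coerc}) failed for every choice of $c$ and $r_0$, there would be $r\to\infty$ and functions $f^{(r)}$ satisfying the constraints, for which the sum in (\ref{coerc}) equals one and $(f^{(r)},B_0f^{(r)})\ge1-o(1)$. By (\ref{growth}) and local compactness a subsequence converges in $|\cdot|_*$. Its limit $f$ satisfies the constraints, $(f,B_0f)\ge1$, and $D[f]\le1$ by Fatou's lemma. This contradicts positive definiteness.
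\end{proof}

\subsection{Expansion of the form}

By scaling, $T_k$ is unitarily equivalent to $T^k+\ln k^2$, where $T^R$ is the operator $T_1$ of the dilated network $R\Gamma$. We denote its form by $t^R$ and its minimax values by $\tau_j(R)$. Then (\ref{BS}) becomes
\begin{equation} \label{BS2}
\lambda_j(\alpha)<-k^2\quad\Longleftrightarrow\quad k^2\,\e^{\tau_j(k)}<\zeta^2\,.
\end{equation}
The edges of $R\Gamma$ are the intervals $(0,\ell_e)$ with $\ell_e=RL_e$. We write
$$T^R=T_0^R-W^R\,,$$
where $T_0^R$ is the sum of $L$ over the edges minus the sum of $B_0$ over the vertices. By (\ref{cross}) and (\ref{same}) we have $\|W^R\|=\OO(R^{-1})$; disjoint edges contribute $\OO(R^{-\infty})$. The form domain consists of all $q\in L^2$ with $D[q_e]<\infty$ on each edge. Norms $|\cdot|_*$ on $R\Gamma$ are understood as summed over the vertices.

Let $f$ be as in Lemma~\ref{l:decay}, and regard $\chi_Rf$ as a function on $R\Gamma$. Then
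\begin{equation} \label{cut}
T_0^R(\chi_Rf)=F+L(\chi_R\,bf)+\OO(R^{-\infty})\quad\mathrm{in}\quad L^2(R\Gamma)\,,
\end{equation}
where $\chi_R\,bf$ is \emph{not} cut off at $s=0$, being constant for $s\le x_0R$. Indeed, on the line we have $\chi_Rf=f+(\chi_R-1)bf-(1-\chi_R)(f-bf)$. The operator $L$ annihilates constants. Its action on the last term is $\OO(R^{-\infty})$, since both $f-bf$ and $Lf$ decay exponentially at $+\infty$, and $[L,\chi_R]$ has a bounded, exponentially decaying kernel. Note that $\|L\chi_R\|\le\|\chi_R''\|=\OO(R^{-3/2})$.

Fix a complement $\NN^1$ of $Z^0$ in $\NN$. For $\psi\in\NN^1$ and $\varphi\in Z^0$ we put
$$
\Psi:=\sum_v\chi_R\psi_v\,,\qquad\Phi:=\sum_v\chi_R\big(\varphi_v+R^{-1}\varphi_{1,v}\big)\,,
$$
and we consider functions of the form
\begin{equation} \label{ansatz}
q=\sqrt R\,\Phi+\Psi+f
\end{equation}
with $f$ in the form domain. On each edge let $w_0$ be the sum of the two functions $\chi_R\,b\psi_v$ belonging to its endpoints, and let $w:=w_0+f$. Thus $w$ is defined on the whole line, and beyond each endpoint it equals the respective component of $b\psi$. With $D[w]$ summed over the edges, put
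$$
N^2:=|\varphi|^2+|\psi|^2+R\,D[w]\,.
$$
Since $D[w_0]\le C|\psi|^2/R$, we get from (\ref{growth})
\begin{equation} \label{apriori}
D[f]+|f|_*^2\le CN^2/R\,,\qquad\|f\|^2\le CRN^2\,.
\end{equation}
Finally, for $\mu$ in a bounded set we define
$$\F_R[q]:=R\,t^R[q]-\mu R^{-1}\|q\|^2\,,$$
so that $n_-(\F_R)$ is the number of $j$ with $\tau_j(R)<\mu R^{-2}$.

\begin{lemma} \label{l:expand}
For $q$ given by (\ref{ansatz}) we have
\begin{align*}
\F_R[q]={}&R\Big(D[w]-\sum_v(f,B_0f)\Big)-\frac1R\sum_e\int_0^{\ell_e}\Big(\frac{\kappa(s/R)^2}4+\mu\Big)|w|^2ds\\
&+M[\psi]+\Lambda[\varphi]-\mu\|\varphi\|^2+\OO(R^{-1/2}N^2)\,.
\end{align*}
\end{lemma}
\begin{proof}
Let $q':=\Psi+f$. By (\ref{cut}) we have $T_0^R\Psi=Lw_0+\OO(R^{-\infty})$. The function $Lw_0$ is negligible near the endpoints and beyond them, while $\Psi-w_0$ is negligible on the rest of the edge. Hence, up to $\OO(R^{-\infty}N^2)$,
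$$
t_0^R[q']=D[w_0]+2\,\mathrm{Re}\,D[w_0,f]+D[f]-\sum_v(f,B_0f)=D[w]-\sum_v(f,B_0f)\,.
$$
By (\ref{cross}) and (\ref{apriori}), the part of $R\,(q',W^Rq')$ coming from different edges is $-M[\psi]+\OO(R^{-1/2}N^2)$. In the part coming from one edge we use (\ref{same}) and replace $q'(t)$ by $q'(s)$. As $\vartheta^2/g$ is integrable, the result is
$$
\frac1R\int_0^{\ell_e}\frac{\kappa(s/R)^2}4\,|q'|^2ds+\OO\big(R^{-1}\|q'\|\,D[q']^{1/2}+R^{-2}\|q'\|^2\big)\,.
$$
We have $D[q']\le CN^2$, $\|q'\|^2\le CRN^2$, and $\|q'-w\|\le CN$ on the edge. This proves the claim for $\varphi=0$.

Next we apply (\ref{cut}) to $\varphi$ and $\varphi_1$, and use (\ref{cross}) and (\ref{same}). The terms of order $R^{-1}$ cancel by the choice of $\varphi_1$, and we obtain
\begin{equation} \label{quasi}
T^R\Phi=-R^{-2}(B_2\varphi+B_1\varphi_1)+\OO(R^{-5/2}|\varphi|)\,,\qquad\|\Phi-\varphi\|=\OO(R^{-1/2}|\varphi|)\,.
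\end{equation}
Therefore $\F_R[\sqrt R\,\Phi]=\Lambda[\varphi]-\mu\|\varphi\|^2+\OO(R^{-1/2}N^2)$. Both $\varphi$ and $B_2\varphi+B_1\varphi_1$ belong to $\e^{-a_0s}L^2$, so the mixed term satisfies
$$
|\F_R[\sqrt R\,\Phi,q']|\le C|\varphi|\,\big(R^{-1/2}|q'|_*+R^{-1}\|q'\|\big)\le CR^{-1/2}N^2\,,
$$
which completes the proof.
\end{proof}

\subsection{Two-sided estimates}

Let $\X$ be the space of triples $X=(U,\psi,\varphi)$, where $U\in\bigoplus_eH^1(0,L_e)$, $\psi\in\NN^1$, $\varphi\in Z^0$, and $U(v)=b\psi_v$ at every vertex. We equip it with the norm $\|X\|^2=\|U\|_{H^1}^2+|\psi|^2+|\varphi|^2$. Let $\fs[X]$ be the expression (\ref{S}) plus $\Lambda[\varphi]$, and let $\fm[X]:=\|U\|^2+\|\varphi\|^2$ be the sum of the squared $L^2$ norms.

\begin{proposition} \label{p:count}
For $\mu$ in a bounded set there is a $C$ such that, with $\epsilon:=CR^{-1/2}$ and $R$ large,
$$
n+n_-\big(\fs-\mu\fm+\epsilon\|\cdot\|^2\big)\le n_-(\F_R)\le n+n_-\big(\fs-\mu\fm-\epsilon\|\cdot\|^2\big)\,.
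$$
\end{proposition}
\begin{proof}
Put $r:=\sqrt R$, and identify $(0,L_e)$ with $(r,\ell_e-r)$ by the increasing affine map.

\emph{1.~step: the first inequality.} Given $X\in\X$, let $w$ be the transplanted function $U$ on $(r,\ell_e-r)$, continued by constants, and define $q$ by (\ref{ansatz}) with $f=w-w_0$. Then $f$ vanishes within the distance $r$ from the vertices, so $(f,B_0f)$ is negligible. Moreover,
$$R\,D[w]\le R\,\|w'\|^2=(1+\OO(R^{-1/2}))\|U'\|^2\,.$$
Thus $N\le C\|X\|$, and Lemma~\ref{l:expand} gives
$$
\F_R[q]\le(\fs-\mu\fm)[X]+CR^{-1/2}\|X\|^2\,.
$$
Choose an $n$-dimensional space of test functions $y$ on which $\bigoplus_vt_v$ is negative definite. On this space $\F_R[y]\le-cR\|y\|^2$. The pairings of $T_0^Ry$ with $\Psi$ and $f$ are negligible, because $T_v\psi_v=0$ and $f$ vanishes near the vertices. Using also (\ref{cross}), (\ref{same}) and (\ref{quasi}) we get $|\F_R[y,q]|\le C\|y\|\,\|X\|$. Hence
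$$
\F_R[y+q]\le-{\textstyle\frac12}cR\|y\|^2+(\fs-\mu\fm)[X]+CR^{-1/2}\|X\|^2\,,
$$
and the first inequality follows.

\emph{2.~step: a subspace of codimension $n$.} Consider the functions (\ref{ansatz}) with $f$ annihilated at each vertex by the functionals of Lemma~\ref{l:coerc}. These functionals are injective on $\NN$, and on their supports $\Psi=\psi$ and $\Phi=\varphi+\OO(R^{-1})$. For large $R$ such functions $q$ therefore form a subspace of codimension at most $n$ in the form domain, and $q$ determines $\varphi,\psi,f$ linearly. Split $R\,D[w]=E_0+E_1$, where
$$
E_0:=R\sum_e\big(D_{(-\infty,r)}[w]+D_{(\ell_e-r,\infty)}[w]\big)\,.
$$
In each of these end regions $w$ differs from $f$ by a constant. The part of $(f,B_0f)$ involving $s>r$ is negligible, so (\ref{coerc}) yields
\begin{equation} \label{lower1}
R\Big(D[w]-\sum_v(f,B_0f)\Big)\ge cE_0+E_1-\OO(R^{-\infty}N^2)\,.
\end{equation}

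\emph{3.~step: the second inequality.} Let $u=\omega*w$, and let $U_0$ be the restriction of $u$ to $(r,\ell_e-r)$, transplanted to $(0,L_e)$. By (\ref{flux}),
$$
E_2:=E_1-\|U_0'\|^2\ge0\,.
$$
On the interval $(r-1,r)$ we compare $u$ with $w$ by Lemma~\ref{l:D}(a), and $w$ with $b\psi$ by (\ref{growth}). This gives
$$
|U_0(v)-b\psi_v|^2\le CR^{-1/2}E_0+CR^{-1}N^2\,.
$$
Add to $U_0$ an affine function on each edge so that the result $U$ satisfies $U(v)=b\psi_v$, and put $X:=(U,\psi,\varphi)$. Then $\|U-U_0\|^2_{H^1}$ obeys the same bound, and $\|U_0\|_{H^1}\le CN$.

By (\ref{growth}) the end segments of length $r$ contribute $\OO(R^{-1/2}N^2)$ to the integral in Lemma~\ref{l:expand}. On the rest of the edge we may replace $w$ by $u$, so this term equals $-\int(\frac14\kappa^2+\mu)|U_0|^2$ up to the same error. Replacing $U_0$ by $U$ here and in $\|U_0'\|^2$ costs at most
$$
CN\big(R^{-1/4}E_0^{1/2}+R^{-1/2}N\big)\le{\textstyle\frac12}cE_0+CR^{-1/2}N^2\,.
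$$
Together with (\ref{lower1}) we arrive at
$$
\F_R[q]\ge(\fs-\mu\fm)[X]+{\textstyle\frac12}cE_0+E_2-CR^{-1/2}N^2\,.
$$
Finally, $N^2=|\varphi|^2+|\psi|^2+E_0+E_2+\|U_0'\|^2\le C(\|X\|^2+E_0+E_2)$ for large $R$. The terms $E_0$ and $E_2$ in the error are thus absorbed, and $\F_R[q]\ge(\fs-\mu\fm)[X]-CR^{-1/2}\|X\|^2$. The map $q\mapsto X$ is linear, so the second inequality follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:graph}}

\emph{Proof of (a):} Take a smooth partition of unity $\sum_v\chi_v^2=1$ on $\Gamma$ such that $\chi_v$ is supported by the edges at $v$ and equals one near $v$, and dilate it by $R$. The kernel of the localization error is $\OO(R^{-2}|s-t|^2g(|s-t|))$, up to negligible terms, and $\|W^R\|=\OO(R^{-1})$. Hence
$$
t^R[q]=\sum_vt_v[\chi_vq]+\OO(R^{-1})\|q\|^2\,.
$$
This gives $\tau_j(R)\ge\tau_j^*-C/R$ for $j\le n$, and $\tau_j(R)\ge-C/R$ for $j>n$. The same localization on a star shows that cutting off at the scale $R$ raises $t_v[f]$ by at most $CR^{-2}\|f\|^2$, because the discarded part has a nonnegative energy up to $\OO(R^{-\infty})\|f\|^2$. Using the cut-off eigenfunctions of the operators $T_v$ as trial functions we get $\tau_j(R)\le\tau_j^*+C/R$ for $j\le n$. Now (a) follows from (\ref{BS2}), and so does the bound $\lambda_{n+1}(\alpha)\ge\xi_\alpha-C\zeta$.

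\medskip\noindent\emph{Proof of (b) and (c):} We first compute the index of $\fs-\mu\fm$. The subspace $Z^1:=\{(0,\psi,0):\psi\in Z\cap\NN^1\}$ contains no nonzero vector of the kernel of this form, by the definition of $Z^0$. Its orthogonal complement with respect to the form, $(Z^1)^\perp$, is given by the condition $\psi\in\NN'$. On this complement the form depends on $(U,\varphi)$ only and coincides with that of $S\oplus\Lambda-\mu$.

Split off a maximal nondegenerate subspace of $Z^1$, and complete the remaining part $Z^1\cap(Z^1)^\perp$ to a sum of hyperbolic planes. These two pieces have together the index $m$, and what is left is isomorphic to $(Z^1)^\perp$ modulo $Z^1\cap(Z^1)^\perp$. Consequently,
$$
n_-(\fs-\mu\fm)=m+\#\{i:\mu_i<\mu\}\,,\qquad\dim\ker(\fs-\mu\fm)=\#\{i:\mu_i=\mu\}\,.
$$
The form $\fm$ is positive definite on this kernel, since a vector with $\fm[X]=0$ lies in $Z^1$.

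The form $\fs-\mu\fm$ is represented in $\X$ by the identity plus a compact operator which depends linearly on $\mu$. We have just shown that its $(m+j)$-th eigenvalue vanishes at $\mu=\mu_j$. By first-order perturbation theory and the positivity of $\fm$ on the kernel, this eigenvalue is at least $ct$ at $\mu_j-t$ and at most $-ct$ at $\mu_j+t$, for small $t>0$. Applying Proposition~\ref{p:count} with $\mu=\mu_j\pm C_1R^{-1/2}$ and $C_1$ large, we find
$$
\tau_{n+m+j}(R)=\mu_jR^{-2}+\OO(R^{-5/2})\,.
$$
Thus $k^2\e^{\tau_{n+m+j}(k)}=k^2+\mu_j+\OO(k^{-1/2})$. Since $\zeta^{-1/2}$ is a multiple of $\e^{\pi\alpha}$, relation (\ref{BS2}) gives (c).

For any fixed $\mu$ the proposition gives also $n_-(\F_R)\ge n+m$ if $R$ is large. Hence $R^2\tau_{n+j}(R)\to-\infty$ for $j\le m$, which completes the proof of (b).\ \rule{0.5em}{0.5em}

\subsection{Curves with corners}

For a vertex of degree two the result can be made more explicit. We denote its angle by $\theta$, so that $\theta=\pi$ means no corner.

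\begin{corollary} \label{c:corner}
There is a universal sequence $\pi=\theta_1>\theta_2\ge\theta_3\ge\cdots>0$, tending to zero, with the following property. A vertex of degree two has $n_v=\#\{j:\theta_j>\theta\}$, and $\NN_v\ne\{0\}$ holds if and only if $\theta$ belongs to the sequence. Consequently, for a piecewise $C^4$ loop or arc with at least one corner, whose corner angles are positive and avoid the sequence, we have
$$
\lambda_{n+j}(\alpha)=\xi_\alpha+\mu_j^D+\OO(\e^{\pi\alpha})\,.
$$
Here $n=\sum_vn_v$, and $\mu_j^D$ are the eigenvalues of $-\frac{d^2}{ds^2}-\frac14\kappa^2$ with Dirichlet conditions at the corners and the free ends. At an exceptional corner the condition is either a $\delta$ coupling or the Dirichlet one, the latter being possible only if $Z_v\ne\{0\}$.
\end{corollary}
\begin{proof}
On functions which are even or odd under the exchange of the two edges, $t_v$ reduces to $D-B_\theta$ or $D+B_\theta$, respectively. Here $B_\theta$ is the form with the kernel $g(d)$, $d^2=s^2+t^2-2st\cos\theta$. We use the classical formul{\ae} \cite{GR}
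\begin{align*}
g(d)&=\frac2\pi\int_0^\infty K_0\big(d\sqrt{1+z^2}\big)\,dz\,,\\
K_0(d)&=\frac2\pi\int_0^\infty K_{i\tau}(s)K_{i\tau}(t)\cosh((\pi-\theta)\tau)\,d\tau\,.
\end{align*}
They give, first for test functions and then by continuity whenever $D[f]<\infty$,
$$
B_\theta[f]=\frac4{\pi^2}\int_0^\infty\!\!\int_0^\infty\cosh((\pi-\theta)\tau)\,\Big|\int_0^\infty K_{i\tau}\big(s\sqrt{1+z^2}\big)f(s)\,ds\Big|^2d\tau\,dz\,.
$$
Hence $B_\theta\ge0$, and the odd part has neither negative directions nor threshold solutions. Moreover, $B_\theta[f]$ is strictly decreasing in $\theta\in(0,\pi]$ unless it vanishes.

Let $\upsilon_1(\theta)\ge\upsilon_2(\theta)\ge\cdots$ be the eigenvalues of the compact form $B_\theta$ relative to $D$. They are continuous in $\theta$, and strictly decreasing where positive. The straight line gives $\upsilon_1(\pi)=1>\upsilon_2(\pi)$. For test functions $B_\theta[f]=2\ln(1/\theta)\|f\|^2+\OO(1)$ as $\theta\to0$, so each $\upsilon_j$ tends to infinity in this limit. Thus $\upsilon_j(\theta_j)=1$ defines a unique $\theta_j$, and $\theta_j\to0$ by compactness. All threshold solutions are even, so $b\NN_v'$ is either zero or spanned by $(1,1)$. The claims now follow from Theorem~\ref{t:graph}.
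\end{proof}


\section{Concluding remarks}

(a) By scaling, the results can be read as statements about the size of the network at a fixed coupling. For instance, two smooth wires touching at a point are unstable as soon as $0\le\Delta<64\,\e^{\pi+\gE}\zeta$. The mechanism recalls the Thomas collapse of three bosons with contact interactions \cite{MF}. At the critical order of contact the problem becomes scale invariant near the vertex, and the trial functions live on arbitrarily small scales. Here, however, it is produced by two-dimensional point interactions, and the geometry alone is responsible for it.

\medskip

\noindent (b) We finish with several \emph{open problems}.
\begin{itemize}
\item Theorem~\ref{t:stab} leaves out the single value $\alpha=\alpha_c$. We expect the answer there to depend on the correction terms in (a$\Gamma2$).
\item For $\rho=1$ and $\alpha<\alpha_c$, scale invariance suggests that self-adjoint realizations have eigenvalues tending to $-\infty$ in geometric progression. We have not proved this.
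\item For $0<\rho<1$ every fixed eigenvalue is much lower than $\xi_\alpha$. It would be interesting to describe the spectrum near $\xi_\alpha$ in this case, as well as the spectrum in the middle of the interval $(\xi_\alpha,0)$ for networks without cusps.
\item The angles $\theta_j$, $j\ge2$, of Corollary~\ref{c:corner} are characterized but not computed. We also do not know whether a star can have a square integrable threshold solution; Theorem~\ref{t:graph} holds in either case.
\end{itemize}


\end{document}
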